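\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\Mn}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\capa}{\mathrm{cap}}

\title{Online Fair Division: Two-Thirds is the Optimal\\ Ex-Post MMS Guarantee under Stochastic Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents with additive valuations who arrive one by one and must be served on arrival. For agents drawn independently from $k$ known types, Kulkarni, Mehta and Shahkar gave all agents nearly half of their maximin share (MMS) with high probability, provided that no type is rare. We show that the optimal guarantee under stochastic arrivals is exactly $\frac23$.
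\begin{itemize}
\item \textbf{No assumptions.} An algorithm that knows only $n$ and the items gives every agent $\frac23$ of her MMS with probability $1-n^{-\Omega(1)}$. This holds for every distribution over valuations, and even for arbitrary agents arriving in random order.
\item \textbf{Known types.} Under the hypotheses of Kulkarni et al., the ratio $\frac23$ is attained with a smaller failure probability than theirs, for both known and unknown distributions.
\item \textbf{Optimality.} For every ratio above $\frac23$ and every $n\ge2$, any algorithm fails with probability at least $\frac16$ on an instance with six known, equally likely types.
\end{itemize}
\end{abstract}

\section{Introduction}

A relief center with a fixed stock must serve each household when it arrives, without knowing who comes next. The last household has the same claim to a fair share as the first. Kulkarni, Mehta and Shahkar \cite{KMS} formalized this problem for indivisible items, measuring fairness by the maximin share (MMS) \cite{Bud}. In their model, \textsc{OnlineKTypeFD}, each of $n$ arriving agents has one of $k$ known additive valuations, and \emph{every} agent should receive an $\alpha$ fraction of her MMS.

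Against an adversary, $\alpha$ must tend to zero as $k$ grows. The main result of \cite{KMS} is that a constant is possible when the types are drawn independently with probabilities $p_1\ge\dots\ge p_k$. Any $\alpha<\frac12$ is achieved with high probability if $p_k=\omega(n^{\epsilon}k/\sqrt n)$, a condition that forces $k=o(n^{1/4})$. If the distribution is unknown, they need a stronger condition. They show that $\frac12$ is the limit of their algorithm, whereas $\frac79$ is achievable offline \cite{HZ}. The following example shows that no online algorithm can match the offline ratio.

\begin{example}\label{ex:six}
Let $n$ be even, and split $2n$ items into four equal groups. For each pair of groups there is a type that values the items of these two groups at $\frac13$ and all others at $\frac23$. The six types are equally likely and have MMS $1$. To get more than $\frac23$, an agent needs two items, so at most two items are left for the last agent. Some type values both at $\frac13$, and she has that type with probability $\frac16$. \qed
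\end{example}

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Q. What is the largest fraction of the MMS that all agents can receive with high probability under stochastic arrivals, and what must be known in advance to achieve it?}}
\end{center}

\paragraph{Our Contributions.}
The answer is $\frac23$, and nothing about the valuations needs to be known. Theorem~\ref{thm:main} attains this ratio for any $n$ agents arriving in random order. It thus improves the ratio of \cite{KMS} and removes their assumptions on the types and their probabilities. Its failure probability is polynomially small. Theorem~\ref{thm:known} gives exponentially small failure probability when the types are known and none is rare, and it implies both stochastic theorems of \cite{KMS}. Theorem~\ref{thm:neg} shows that $\frac23$ cannot be improved, and that a polynomial failure probability is unavoidable when types may be rare. Our positive results are asymptotic in $n$; the hidden constants are large and have not been optimized.

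\paragraph{Other Related Work.}\mbox{}

\smallskip\noindent\textit{Online fair division with agent arrivals.}
Zhou \cite{Zhou} showed that the optimal deterministic ratio for adversarial arrivals is asymptotic to $1/\sqrt k$. Without a list of types, Chawla et al.\ \cite{SoS} give all agents $\frac1{24}$ of their MMS with probability at least $0.4$ against an oblivious adversary, even for submodular valuations. They also show that in this model any ratio $\alpha$ entails failure probability $\Omega(\alpha^2)$. Hence the random order in Theorem~\ref{thm:main} cannot be dropped. Chores are studied in \cite{LLMW,LWW}.

\smallskip\noindent\textit{Techniques we build on.}
From \cite{KMS} we take three ideas: using items that everyone values highly to absorb uncertainty, serving a learning phase from a random set of items, and giving a few exceptional bundles to the most frequent type. Sampling from the remaining items and controlling the damage by exponential moments is the approach of \cite{SoS}; Lemma~\ref{lem:serve} is a version that runs until almost nothing is left. Lemma~\ref{lem:loose} uses linear grouping \cite{FL} with spare items to cover rounding losses, as do Ezra and Garbuz \cite{EG} offline. We also use dependent rounding \cite{Sri} and the lone-divider argument behind the offline $\frac23$ guarantee \cite{KPW} (see also \cite{RMMS}).

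\section{Notation and Preliminaries}

Functions on items are extended additively to sets. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $\tilde O(\cdot)$ hides powers of $\log n$.

\subsection{Problem Setting}
The algorithm knows the number $n$ of agents and the finite set $M$ of items. An arriving agent $i$ reveals a nonnegative additive valuation $v_i$ and irrevocably receives a set of unallocated items. We consider two models.
\begin{itemize}
\item \textbf{Random order.} An adversary fixes $n$ valuations, unknown to the algorithm, and they arrive in uniformly random order.
\item \textbf{Known types} (the stochastic model of \cite{KMS}). The algorithm knows $v_1,\dots,v_k$. Each agent independently has type $i$ with probability $p_i$. The distribution $D=(p_1,\dots,p_k)$, where $p_1\ge\dots\ge p_k$, may be known or unknown.
\end{itemize}
Independent draws from any distribution arrive in random order once we condition on their multiset. So guarantees for the first model apply to all such draws.

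\subsection{Fairness Notion: Maximin Share}
The maximin share $\MMS_i$ is the maximum of $\min_j v_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$. A run of an algorithm is \emph{$\alpha$-MMS competitive} if each agent $i$ gets value at least $\alpha\MMS_i$.

We may assume that $|M|\ge n$, and we replace any valuation with MMS zero by a fixed one with positive MMS. As in \cite{KMS}, we fix an optimal partition $P^i$ for each valuation and divide the value of each item by the value of its bundle. Then every bundle of $P^i$ is worth exactly $1$, and every item is worth at most $1$. Agent $i$ \emph{claims} a set $B$ if $v_i(B)\ge\frac23$, and she is \emph{served} if she receives a set that she claims. It suffices to serve everyone.

\begin{definition}[Cores and Scores]
Let $B\in P^i$. If $B$ has an item worth at least $\frac23$ to $i$, that item is the \emph{core} of $B$ and has \emph{score} $w_i(g)=1$. Otherwise, if $B$ has two items worth at least $\frac13$ each, we fix two such items as the core and give each the score $\frac12$. Otherwise $B$ is \emph{loose}. All other items have score $0$. The number of loose bundles is $r_i$.
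\end{definition}
Thus $w_i(M)=n-r_i$, at most $2n$ items have positive score for $i$, and $i$ claims every set of score at least $1$.

\begin{definition}[Prices, Tokens and Debt]
A \emph{price function} is a map $q:M\to\{0,\frac12,1\}$. An item is \emph{priced} if $q(g)>0$. A \emph{token} is one item of price $1$ or two items of price $\frac12$. The \emph{saving} of a set $B$ is $1-q(B)$. The \emph{debt} is the number of agents still to be served minus the total price of the unallocated items. Its initial value is $d=n-q(M)$.
\end{definition}
Giving a set to an agent lowers the debt by its saving. Once the debt is at most zero, there are enough disjoint tokens for all remaining agents. The bundles of any $P^i$ have total saving $d$. Since positive savings are at least $\frac12$, the following holds for every $d'\in\{0,\frac12,1,\frac32,\dots\}$:
\begin{equation}\label{eq:few}
\parbox{0.85\textwidth}{a family of bundles with total saving at least $d'$ contains at most $2d'$ bundles, each of price at most $\frac12$, with total saving at least $d'$.}
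\end{equation}

We use the Chernoff and Hoeffding bounds, which also hold for sampling without replacement \cite{Hoe}, Azuma's inequality, and the maximal inequality for nonnegative supermartingales. Section~\ref{sec:known} also uses the following result.

\begin{lemma}[\cite{BD}]\label{lem:BD}
A fractional allocation of items among recipients with nonnegative additive valuations can be rounded to an integral one in which each recipient loses at most her largest value for a single item.
\end{lemma}

\section{Technical Overview}

Given the partitions $P^i$, our algorithms run in polynomial time. Computing the partitions with the approximation scheme of \cite{Woe} changes the ratio to $\frac23-\epsilon$.

\subsection{Arrivals without Prior Information}

\begin{theorem}\label{thm:main}
In the random-order model, there is an algorithm that is $\frac23$-MMS competitive with probability $1-O(n^{-1/10}\log^8 n)$. In particular, this holds for independent arrivals from any unknown distribution over additive valuations.
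\end{theorem}

\noindent\textbf{Algorithm and Analysis Idea.}
If each agent takes a random bundle containing each item with probability about $1/n$, the items last until nearly the end. To reach the last agent we need slack, and there are two sources of it. First, four loose bundles can be rearranged into five claimed bundles. Second, if the scores of the agents differ, each can favor the items that she scores above average. A short sample detects when these two sources are sufficient.

Otherwise almost all agents nearly agree on the scores, and we use the common scores as prices. Almost every agent then claims almost every token. This is where $\frac23$ enters: an item worth less than $\frac13$ can be dropped from an MMS bundle, and \emph{any} two of the other items are enough. There may be fewer than $n$ tokens, so we first repay the debt in full by serving some agents with cheap bundles. Then we hand out the tokens, keeping a small reserve for the few agents who dislike them.

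\subsection{Arrivals with Known Types}

\begin{theorem}\label{thm:known}
In the known-types model, let $0<\pi\le p_k$ be given. There are algorithms that are $\frac23$-MMS competitive except with probability
\begin{enumerate}
\item[(a)] $O(k)\exp(-\Omega(n\pi^2/k^2))$ if $D$ is known;
\item[(b)] $O(n)\exp(-\Omega(n\pi^3/k))$ if $D$ is unknown.
\end{enumerate}
\end{theorem}

For known $D$, \cite[Theorem 3.4]{KMS} assumes $p_k=\omega(n^\epsilon k/\sqrt n)$ and has failure probability $o(e^{-n^{1.5\epsilon}})$. Under this assumption, (a) gives $e^{-\omega(n^{2\epsilon})}$. For unknown $D$, \cite[Theorem 3.5]{KMS} assumes $p_k=\omega(kn^{-2(1-c)/9})$ with $0<c<0.1$ and has failure probability $o(e^{-n^{c/2}})$. There (b) gives $e^{-\Omega(n^{1/3})}$.

\medskip\noindent\textbf{Algorithm and Analysis Idea.}
We price each item at its lowest score over the types. Every type then claims every token, so it only remains to repay the debt.

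\subsection{Impossibility Results}

\begin{theorem}\label{thm:neg}
For every $n\ge2$ there are instances with known types and known $D$ as follows.
\begin{enumerate}
\item[(a)] With six equally likely types, for every $\alpha>\frac23$, every randomized algorithm fails to be $\alpha$-MMS competitive with probability at least $\frac16$.
\item[(b)] With seven types, for every $\alpha>\frac12$, every randomized algorithm fails with probability at least $\frac1{6en}$.
\end{enumerate}
\end{theorem}

\section{Serving Agents by Random Draws}\label{sec:menus}

\subsection{Menus and Plans}
A fixed bundle can be ruined by the loss of one item. We therefore describe bundles by how much they take from a few large classes of interchangeable items. Let $K=10^5$.

\begin{definition}[Menu]
A \emph{menu} $\Mn$ for agent $i$ has at most $K$ disjoint \emph{classes} of items, with weights $\omega(g)\in(0,1]$, and a list of \emph{recipes}, possibly with repetitions. Its \emph{size} $|\Mn|$ is the number of recipes. A recipe $a$ has an integer demand $a_C\ge0$ on each class $C$. We require:
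\begin{enumerate}
\item[(M1)] for each recipe $a$, agent $i$ claims every set $A$ with $\omega(A\cap C)>a_C-1$ for all $C$;
\item[(M2)] the demands of all recipes on $C$ sum to at most $\omega(C)$;
\item[(M3)] $\omega(C)\ge|\Mn|/K$ for each class, and $\sum_Ca_C\le K$ for each recipe.
\end{enumerate}
A class is a \emph{unit class} if all its weights are $1$.
\end{definition}

A set $C$ of items of score $1$ gives a \emph{simple menu} with one unit class and $|C|$ recipes of demand $1$. A set $C$ of items of score $\frac12$ gives a simple menu with $\lfloor|C|/2\rfloor$ recipes of demand $2$. Loose bundles give more recipes than there are bundles.

\begin{lemma}\label{lem:loose}
Take $r\ge K$ loose bundles of agent $i$, with at most one item marked in each. There is a menu for $i$ of size at least $6r/5$ that uses only their items, in which each class either has no marked item or is a unit class of marked items.
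\end{lemma}

\begin{proof}
\emph{Step 1: more bundles.} In a loose bundle, the items worth less than $\frac13$ have total value above $\frac13$. Some set of them has value in $[\frac16,\frac13]$: take one item worth at least $\frac16$ if there is one, and otherwise add items until the value reaches $\frac16$. Remove such a set from each bundle and join the removed sets in fours. This gives $r'=r+\lfloor r/4\rfloor$ disjoint claimed bundles, each with at most four marked items. Delete the items of value zero, and let $b=\lceil r'/200\rceil$.

\emph{Step 2: small items.} Marked items get weight $1$. If there are at most $400r'$ unmarked items, they get weight $1$ too. Otherwise give them weights $\omega(g)=\min\{1,v_i(g)/\vartheta\}$, with $\vartheta>0$ chosen by continuity so that these sum to $400r'$. In both cases, dissolve the $b$ bundles of largest unmarked weight. Each remaining bundle has unmarked weight at most $400r'/b\le80000$.

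In the second case the dissolved bundles have unmarked weight at least $400b\ge2r'$. Form a class $C_0$ from their unmarked items and all items of weight below $1$ in the remaining bundles. Suppose that the items of weight below $1$ in a remaining bundle have total weight $u$, and hence value $\vartheta u$. Replace them by the demand $\lceil u\rceil+1\le u+2$ on $C_0$. These demands sum to at most $\omega(C_0)$, and any subset of $C_0$ of weight above $\lceil u\rceil$ has value at least $\vartheta u$.

\emph{Step 3: large items.} The remaining bundles have at most $401r'$ items of weight $1$. Sort the marked and the unmarked ones separately by decreasing value. Cut each list into groups of $b$ items, the last possibly smaller. Every group except the last of its list becomes a unit class. Discard the at most $2b$ bundles that meet a first group. In each other bundle, replace each item of weight $1$ by one unit of demand on the preceding group. The bundle has now become a recipe.

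Items were replaced by demands of at least the same value, so (M1) holds. Each group receives total demand at most $b$, so (M2) holds. There are at most $401\cdot200+1$ classes, each of weight at least $r'/200$, and each recipe has total demand at most $80006$. This gives (M3). The size is at least $r'-3b\ge0.985(5r/4-1)-3\ge6r/5$.
\end{proof}

\begin{lemma}[Dependent rounding, cf.\ \cite{Sri}]\label{lem:dep}
For a class $C$ and $x\in[0,1]^C$, there is a random set $A\subseteq C$ with $\Pr[g\in A]=x_g$, with $|\omega(A)-\sum_g\omega(g)x_g|<1$ always, and with $\E\prod_{g\in A}(1+b_g)\le\prod_g(1+b_gx_g)$ for all $b\ge0$.
\end{lemma}
\begin{proof}
While two coordinates $g,h$ are fractional, move $x$ along the direction $e_g/\omega(g)-e_h/\omega(h)$ to one end of the feasible segment, chosen so that the step has mean zero. This preserves $\sum_g\omega(g)x_g$, and $\prod_g(1+b_gx_g)$ is concave along the segment. If one fractional coordinate is left, round it up with probability equal to its value.
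\end{proof}

To \emph{draw} from a menu when $R$ is the set of available items, choose a uniformly random recipe $a$. Then, independently for each class $C$, apply Lemma~\ref{lem:dep} with $x_g=a_C/\omega(C\cap R)$ on $C\cap R$. This is possible whenever $\omega(C\cap R)\ge K$ for all $C$. The agent claims the resulting set by (M1), and it has exactly $a_C$ items from each unit class $C$.

\begin{definition}[Plan]
A \emph{plan} for agent $i$ is a finite collection of menus with coefficients $c_\Mn>0$. Its \emph{capacity} is $\capa_i=\sum_\Mn c_\Mn|\Mn|$. The agent follows the plan by drawing from $\Mn$ with probability $c_\Mn|\Mn|/\capa_i$. Her \emph{usage} $y_i(g)$ of item $g$ is the sum of the coefficients of the menus that have $g$ in a class. Her \emph{rate} is $x_i(g)=y_i(g)/\capa_i$.
\end{definition}

\subsection{The Items Last While the Rates Sum to Less Than One}

Suppose that random agents arrive and follow their plans, drawing from the unallocated part of a set $R_0$. Let $\F$ be a fixed finite family of weighted classes that contains all classes of all agents who may arrive. Let $\lambda_t$ be the maximum over $g$ of the expected rate of the $t$-th agent on $g$, conditioned on everything before her arrival.

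\begin{lemma}\label{lem:serve}
Let $0<\sigma\le1$. Suppose that all menus have size at least $N$, and that $\omega(C\cap R_0)\ge(1-\sigma/4)\omega(C)$ for all $C\in\F$. Then, except with probability $|\F|\log_2(4/\sigma)e^{-\Omega(\sigma^2N)}$, every agent $t$ with $\lambda_1+\dots+\lambda_t\le1-\sigma$ is served.
\end{lemma}

\begin{proof}
We may assume that $\sigma^2N$ exceeds a large constant, since otherwise the bound is trivial. Stop before the first agent $t$ with $\lambda_1+\dots+\lambda_t>1-\sigma$. We maintain a number $\rho$ and show that the available set $R$ satisfies
\begin{equation}\label{eq:inv}
\omega(C\cap R)\ge\rho\,\omega(C)\qquad\text{for all }C\in\F.
\end{equation}
Initially $\rho=1-\sigma/4$. Time is divided into epochs. At the start of an epoch, set $z=\rho$ and $\xi=\sigma/(20\sqrt z)$, and lower $\rho$ to $(1-\xi)z$. Each step $t$ then lowers $\rho$ by $\lambda_t$. The epoch ends as soon as $\rho\le z/2$.

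Since $z$ at least halves between epochs, the drops $\xi z=\sigma\sqrt z/20$ sum to at most $\sigma/4$. So $\rho\ge\sigma/2$ throughout, $\xi\le\frac1{10}$, and there are at most $\log_2(4/\sigma)$ epochs. Also $\lambda_t\le1/N\le\sigma/12$, so $\rho\ge z/3$ within an epoch. Under \eqref{eq:inv}, each class of a menu has available weight at least $\sigma N/(2K)\ge K$, so the next agent is served. It therefore suffices to fix an epoch and a class $C$, stop at the first violation of \eqref{eq:inv}, and show that $C$ violates \eqref{eq:inv} in this epoch with probability $e^{-\Omega(\sigma^2N)}$.

Count time from the start of the epoch, so that $\rho_0=(1-\xi)z$. Let $F\ge z\omega(C)\ge zN/K$ be the available weight of $C$ at that moment. Let $FU_t$ be its available weight after step $t$, and put $\Delta_t=U_{t-1}-U_t$ and $\beta=3K^2/(zN)$.

Condition on the history before step $t$. Given also the agent and her recipe, (M3) and \eqref{eq:inv} show that each item is drawn with probability at most $\beta$. Hence the conditional mean $\mu$ of $\Delta_t$ is at most $\beta$. Each item contributes at most $1/F\le\beta$ to $\Delta_t$. For $0\le u\le1/(2\beta)$, Lemma~\ref{lem:dep} and two uses of $e^s\le1+s(1+s)$ on $[0,1]$ give
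\[
\E[e^{u\Delta_t}\mid\text{agent, recipe}]\le e^{u(1+u\beta)\mu}\le1+u(1+4u\beta)\mu .
\]
By (M2) and \eqref{eq:inv}, a draw from $\Mn$ contains a given item with probability at most $1/(\rho_{t-1}|\Mn|)$. Averaging over the menu and the agent, each item is drawn with probability at most $\lambda_t/\rho_{t-1}$. So $\E\mu\le m_t:=U_{t-1}\lambda_t/\rho_{t-1}$, and
\begin{equation}\label{eq:mgf}
\E\, e^{u(\Delta_t-m_t)}\le e^{4u^2\beta m_t}.
\end{equation}

Let $V_t=U_t\rho_0/\rho_t$. Then $V_0=1$ and $V_{t-1}-V_t=(\rho_0/\rho_t)(\Delta_t-m_t)$, where $\rho_0/\rho_t\le3$ is determined before step $t$. Put $\eta=\xi/(144\beta)$. By \eqref{eq:mgf}, the process $\exp\bigl(\eta(1-V_t)-36\eta^2\beta\sum_{s\le t}m_s\bigr)$ is a supermartingale. Within the epoch, $\sum_sm_s\le\sum_s\lambda_s/(z/2)\le2$. So the probability that $V_t$ ever falls below $1-\xi$ is at most
\[
e^{-\eta\xi+72\eta^2\beta}=e^{-\xi^2/(288\beta)}=e^{-\Omega(\sigma^2N)}.
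\]
As long as $V_t\ge1-\xi$, we have $FU_t\ge z\omega(C)(1-\xi)\rho_t/\rho_0=\rho_t\omega(C)$, as required.
\end{proof}

\subsection{Repaying a Large Debt}

Fix a price function $q$ with initial debt $d$, and a number $0<\pi\le1$ with $\pi d\ge100K$.

\begin{lemma}\label{lem:plan}
Each agent $i$ has a \emph{saving plan} with at most four menus, each of size at least $\pi d/100$, in which the price of a drawn set is determined by its recipe. Her expected saving $s_i$ lies in $[\frac12,1]$, and her rates are at most $2/d$. If $i$ is random and $\Pr[w_i(g)\le q(g)]\ge\pi$, then
\begin{equation}\label{eq:rate}
\E\,x_i(g)\le(1-\pi/24)\,\E[s_i]/d .
\end{equation}
\end{lemma}

\begin{proof}
Take, with coefficient $1$, the three simple menus on the items with $(w_i(g),q(g))$ equal to $(1,0)$, $(1,\frac12)$ and $(\frac12,0)$. Their recipes save at least $\sum_g(w_i(g)-q(g))^+-\frac12$ in total.

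Suppose that $i$ has $r$ loose bundles of price at most $\frac12$, with total price $\Pi\le r/2$. If $r\ge K$, mark their priced items and take the menu of Lemma~\ref{lem:loose} with coefficient $\frac56$. By (M2) its recipes cost at most $\Pi$ in total, so they save at least $6r/5-\Pi\ge\frac65(r-\Pi)$. In each of the four menus the average saving is in $[\frac12,1]$.

A bundle of $P^i$ with a core has score $1$, so summing savings over $P^i$ gives
\[
d\le\sum_g(w_i(g)-q(g))^++(r-\Pi).
\]
Drop the menus of size below $\pi d/100$. Each dropped or missing menu costs less than $\pi d/100$ of saving. The total saving weighted by the coefficients is therefore $s_i\capa_i\ge d-\frac12-\frac{4\pi d}{100}\ge(1-\frac\pi{24})d$. Thus $x_i(g)\le y_i(g)s_i/((1-\frac\pi{24})d)$.

The menus use disjoint items, so $y_i(g)\le1$. Moreover $y_i(g)\le\frac56$ if $w_i(g)\le q(g)$. Hence $\E[y_i(g)s_i]\le\E s_i-\frac\pi{12}\le(1-\frac\pi{24})^2\,\E s_i$, which gives \eqref{eq:rate}.
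\end{proof}

\begin{lemma}\label{lem:repay}
Let agents follow their saving plans, drawing from a set $R_0$ with $\omega(C\cap R_0)\ge(1-\pi/200)\omega(C)$ for all $C\in\F$. Suppose that each of the first $3d$ agents, conditioned on the past, satisfies $\Pr[w_i(g)\le q(g)]\ge\pi$ for every $g$. Then, except with probability $O(|\F|\log(2/\pi))e^{-\Omega(\pi^3d)}$, there is a $T\le3d$ such that the first $T$ agents are served and save at least $d$ in total.
\end{lemma}

\begin{proof}
Let $\bar s_t\in[\frac12,1]$ be the conditional expected saving of the $t$-th recipe. Let $T\le3d$ be the first time with $\sum_{t\le T}\bar s_t\ge(1+\pi/100)d$. This sum is at most $(1+\pi/50)d$, so \eqref{eq:rate} gives $\sum_{t\le T}\lambda_t\le(1-\frac\pi{24})(1+\frac\pi{50})\le1-\frac\pi{50}$. Apply Lemma~\ref{lem:serve} with $\sigma=\pi/50$ and $N=\pi d/100$. Savings lie in $[-K,1]$, so by Azuma's inequality the first $T$ recipes save less than $d$ with probability $e^{-\Omega(\pi^2d)}$.
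\end{proof}

\section{Stochastic Arrival of Agents without Prior Information}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We assume that $n$ is large, and we call a probability \emph{negligible} if it is smaller than every inverse polynomial in $n$. If an instruction cannot be carried out, the run counts as a failure. Set
\[
\Lambda=\lceil\ln^2n\rceil,\quad L=\lceil n^{1/10}\rceil,\quad\delta_0=L^{-3},\quad\varepsilon=\delta_0/\Lambda,\quad L'=\Lambda/\varepsilon^2,\quad J=\lceil3\Lambda n/L\rceil .
\]
Then $L\le L'\le J$ and $L'=\tilde O(n^{0.6})$. We show that the failure probability is $O(\Lambda^4/L)$.

\subsection{A $\frac23$-MMS-competitive Algorithm}

Before any arrival, form disjoint \emph{bins} $Z_1,\dots,Z_J$. Each item independently goes to each particular bin with probability $\Lambda/n$, and otherwise to no bin.

\medskip\noindent\textit{Phase 1: Sampling.} The first $L$ agents are the \emph{sample}. Each picks a uniformly random bundle of her MMS partition. The $t$-th agent receives its core if it has one, and $Z_t$ otherwise. Let $Q$ be the set of items on which the $L$ sampled scores are not all equal, and let $\Gamma$ be $|Q|$ plus the sum of $r_i$ over the sample.

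If $\Gamma\le n/L$ and every sampled agent picked a core disjoint from $Q$, we take the \emph{consensus branch} (Sections~\ref{sec:debt} and~\ref{sec:tokens}). Otherwise we take the \emph{slack branch} (Section~\ref{sec:slack}).

\medskip
Let $Y_j$ be the union of the picked cores and the first $j$ bins. Condition on the arrival order. Each item lies in a given agent's picked core with probability at most $1/n$, so it lies in $Y_j$ with probability at most $\theta_j=(L+j\Lambda)/n$. Here $\theta_{L'}=\tilde O(n^{-0.4})$ and $\theta_J=O(\Lambda^2/L)$. For a class $C$ determined by the order, $\omega(C\cap Y_j)$ is at most a sum of independent variables in $[0,2]$ with total mean at most $\theta_j\omega(C)$. Hence
\begin{equation}\label{eq:Y}
\Pr[\omega(C\cap Y_j)>\zeta\,\omega(C)]\le e^{-\Omega(\zeta\omega(C))}\qquad\text{for }\zeta\ge2\theta_j .
\end{equation}

A picked core meets another one, or one of the first $L'$ bins, with probability at most $2L\theta_{L'}=\tilde O(n^{-0.3})$. Each bin has expected value $\Lambda$ for each agent, so all agents claim all bins except with negligible probability. This accounts for Phase~1 and for every agent who receives one of the first $L'$ bins in the slack branch.

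Write $\E_i$ for the average over all $n$ agents and $\|\cdot\|$ for the Euclidean norm. We measure the available slack by
\[
\delta=\tfrac1n\,\E_i\bigl[\|w_i-\bar w\|^2+r_i\bigr]\in[0,1],\qquad\text{where }\bar w=\E_iw_i .
\]

\begin{lemma}\label{lem:test}
If $\delta<\delta_0$, the slack branch is taken with probability at most $24/L$.
\end{lemma}
\begin{proof}
Two score vectors differ on at most $4\|w_i-w_j\|^2$ items. For distinct random agents, the mean of $\|w_i-w_j\|^2$ is $\frac{2n}{n-1}\E_i\|w_i-\bar w\|^2$. Comparing each sampled agent with the first gives $\E\Gamma\le12L\delta n$. By Markov's inequality, $\Pr[\Gamma>n/L]\le12L^2\delta$. Given the order, a pick is loose or meets $Q$ with probability at most $\Gamma/n$. So some pick does so with probability at most $12L^2\delta$.
\end{proof}

\subsection{The Slack Branch}\label{sec:slack}

For $L<t\le L'$, give bin $Z_t$ to the $t$-th agent. Let $\hat w$ be the average score vector of the first $L'$ agents. Put $\tau=\frac1{20}$, $N=\varepsilon n$, and
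\[
\hat y_i(g)=1+\tau\bigl(w_i(g)-\hat w(g)\bigr).
\]
Each later agent $i$ draws from $M\setminus Y_{L'}$ according to the following plan. As $u$ ranges over $(0,2]$, the set $S_u=\{g:w_i(g)>0,\ \hat y_i(g)\ge u\}$ is constant on each of at most $2n+1$ intervals. For each interval, take the two simple menus on the items of $S_u$ of score $1$ and of score $\frac12$, with the length of the interval as coefficient. If $r_i\ge K$, add the menu of Lemma~\ref{lem:loose} on all her loose bundles, with coefficient $1-\tau$. Finally, drop all menus of size below $N$. Her usage of $g$ is then at most $\hat y_i(g)$.

\begin{lemma}\label{lem:slack}
If $\delta\ge\delta_0$, the probability that the slack branch is taken and fails to serve one of the last $n-L'$ agents is negligible.
\end{lemma}

\begin{proof}
We analyze the branch as if it were always taken. At most $2n^2$ items have a positive score for some agent. By Hoeffding's inequality, $|\hat w(g)-\bar w(g)|\le\varepsilon$ for all $g$, except with negligible probability. Define
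\[
h_i=\frac\tau n\bigl(\langle w_i,w_i-\bar w\rangle+r_i\bigr),\qquad\bar x_i(g)=\frac{1+\tau(w_i(g)-\bar w(g))}{1+h_i}.
\]
The simple menus contribute at least $\int_0^2(w_i(S_u)-\frac12-2N)\,du=\langle w_i,\hat y_i\rangle-1-4N$ to the capacity. The loose bundles contribute at least $(1+\tau)r_i-N$, because $\frac65(1-\tau)\ge1+\tau$. Using $w_i(M)=n-r_i$, we get $\capa_i\ge n(1+h_i-7\varepsilon)$ and $|h_i|\le\tau$. Hence
\begin{equation}\label{eq:env}
x_i(g)\le\bigl(\bar x_i(g)+O(\varepsilon)\bigr)/n\le2/n .
\end{equation}

We next bound the average of $\bar x_i(g)$. We have $\E_ih_i=\tau\delta$. Scores lie in $\{0,\frac12,1\}$, so
\[
\E_i\|w_i-\bar w\|_1\le\E_i\E_j\|w_i-w_j\|_1\le2\,\E_i\E_j\|w_i-w_j\|^2=4\,\E_i\|w_i-\bar w\|^2 ,
\]
and thus $\E_i|h_i|\le4\tau\delta$. Whenever $|y-1|\le\tau$ and $|h|\le\tau$,
\[
\frac y{1+h}=y-h-\frac{h(y-1-h)}{1+h}\le y-h+\frac{2\tau|h|}{1-\tau}.
\]
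The numerator of $\bar x_i(g)$ has average $1$. Therefore, for every item $g$,
\[
\E_i\bar x_i(g)\le1-\tau\delta+\frac{8\tau^2\delta}{1-\tau}\le1-\frac{\delta_0}{40}.
\]

The vectors $(\bar x_i(g))_i$ do not depend on the order, and at most $2n^2+1$ of them are distinct. By Hoeffding's inequality, except with negligible probability, for all $g$ and all $s\ge L'$ the average of $\bar x_i(g)$ over the last $s$ agents is within $\varepsilon$ of $\E_i\bar x_i(g)$. By \eqref{eq:env}, $\lambda_t\le(1-\delta_0/40+O(\varepsilon))/n$ while at least $L'$ agents remain, and $\lambda_t\le2/n$ afterwards. So $\sum_t\lambda_t\le1-\delta_0/80$.

Apply Lemma~\ref{lem:serve} with $\sigma=\delta_0/80$, conditioning on the bins and the first $L'$ steps. There are $O(n^2)$ classes, each of weight at least $N/K$. By \eqref{eq:Y} with $\zeta=\sigma/4$, the set $M\setminus Y_{L'}$ satisfies the hypothesis except with negligible probability. Finally $\sigma^2N=\Omega(n^{1/10}/\Lambda)$, so the failure probability in that lemma is negligible too.
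\end{proof}

\subsection{The Consensus Branch: Repaying the Debt}\label{sec:debt}

Let $q(g)$ be the largest value in $\{0,\frac12,1\}$ such that at least three quarters of the sample have $w_i(g)\ge q(g)$. Let $M_0$ be the set of unpriced items. Except with negligible probability, the following hold.
\begin{enumerate}
\item[(S1)] For each $g$, at least $0.7n$ agents have $w_i(g)\ge q(g)$, and at least $0.2n$ have $w_i(g)\le q(g)$.
\item[(S2)] For each $g\notin Q$, at most $\Lambda n/L$ agents have $w_i(g)\ne q(g)$.
\item[(S3)] Each agent with $v_i(M_0)\ge n/5$ claims $Z_j\cap M_0$ for every $j$.
\end{enumerate}
For (S1), use Hoeffding's inequality. For (S2), a score that more than $\Lambda n/L$ agents do not share is unanimous in the sample with probability at most $e^{-\Lambda}$. In both cases, take a union bound over the at most $2n^2$ items with a positive score. Property (S3) follows from the Chernoff bound, since $M_0$ does not depend on the bins.

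Suppose that the consensus branch is taken. Outside $Q$, the price equals every sampled score. So each sampled agent received a set of price exactly $1$, and the debt after Phase~1 is still $d=n-q(M)$. Comparing $q$ with the first agent's scores gives $|d|\le\Gamma\le n/L$. Write $Y=Y_J$.

\medskip\noindent\textit{Phase 2: Repayment.} If $d\le0$, do nothing. If $d>\Lambda$, let the agents follow their saving plans with $\pi=\frac1{10}$, drawing from $M\setminus Y$, until the debt is at most zero.

For $0<d\le\Lambda$ we use a lone-divider procedure. Let $\gamma=1/(20\Lambda)$ and $\alpha'=\frac23+\gamma$. An agent \emph{likes} a set if she values it at $\alpha'$ or more. The next lemma is the counting argument of \cite{KPW} with a small margin.

\begin{lemma}\label{lem:resid}
Let $0\le j\le2\Lambda$ be an integer. If $v_i(X)\le j\alpha'$, then $M\setminus X$ contains $n-j$ disjoint sets that $i$ likes.
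\end{lemma}
\begin{proof}
After removing $X$, let $a$ bundles of $P^i$ have value in $[\alpha'/2,\alpha')$, and let $b$ have value below $\alpha'/2$. The former each lost at least $\frac13-\gamma$, and the latter each lost at least twice that. Since $(9j+3)\gamma<1$,
\[
(a+2b)(\tfrac13-\gamma)\le j(\tfrac23+\gamma)<(2j+1)(\tfrac13-\gamma).
\]
So $a+2b\le2j$. Joining the $a$ bundles in pairs leaves $n-b-\lceil a/2\rceil\ge n-j$ liked sets.
\end{proof}

The procedure runs in rounds, one for each arriving agent, who is called the \emph{divider}. Suppose that $j$ sets have been \emph{removed} so far. Let $X$ be their union, and let $d'>0$ be $d$ minus their total saving. If the divider likes a removed set, the run fails. Otherwise Lemma~\ref{lem:resid} gives her a list of $n-j$ disjoint liked sets, chosen by a fixed rule from her valuation, $j$ and $X$. Their total saving is at least $n-j-q(M\setminus X)=d'$. By \eqref{eq:few}, select by a fixed rule at most $2d'$ of them, each of price at most $\frac12$, with total saving at least $d'$. We call these her \emph{offers}.
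\begin{itemize}
\item If some offer $B$ is liked by fewer than $\Lambda^2$ sampled agents, take the first such $B$. She receives $B\setminus Y$, and $B$ is removed. The phase ends if the removed sets now save at least $d$.
\item Otherwise she receives $B\setminus Y$ for her first offer $B$. For every other offer $B'$, we set aside $B'\setminus Y$ as a \emph{pending} bundle. The phase ends.
\end{itemize}
Each removed set saves at least $\frac12$, so there are at most $2\Lambda$ rounds. Call an item \emph{free} if it is neither allocated nor in a pending bundle.

\begin{lemma}\label{lem:phase2}
Except with probability $O(\Lambda^4/L)$, the following hold if the consensus branch is taken.
\begin{enumerate}
\item[(i)] Phase 2 lasts for $O(n/L)$ arrivals and serves all of them. It allocates or sets aside $O(n/L)$ priced items and no item of a bin.
\item[(ii)] There are at most $2\Lambda$ pending bundles, each claimed by at least $\Lambda^2n/(4L)$ of the $n$ agents.
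\item[(iii)] The number of pending bundles plus the price of the free items is at least the number of remaining agents.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d\le0$ is immediate. Let $d>\Lambda$. There are $O(n)$ classes, each of weight $\Omega(\Lambda)$. By \eqref{eq:Y}, the set $M\setminus Y$ satisfies the hypothesis of Lemma~\ref{lem:repay} except with negligible probability. By (S1), during the next $3d$ steps at least $0.2n-L-3d\ge n/10$ of the remaining agents have $w_i(g)\le q(g)$. So Lemma~\ref{lem:repay} applies, with negligible failure probability. Each draw takes at most $K$ priced items and no bundle is pending, so (i)--(iii) follow.

Now let $0<d\le\Lambda$. Call a set a \emph{candidate} if it appears in a divider's list for some sequence of at most $2\Lambda$ dividers and some choice of one removed set from each earlier list. The family of candidates does not depend on the order, and it has at most $2n^{4\Lambda}=e^{O(\Lambda^{3/2})}$ members. For a fixed candidate, the Chernoff bound gives the following except with probability $e^{-\Omega(\Lambda^2)}$. If fewer than $\Lambda^2$ sampled agents like it, then at most $2\Lambda^2n/L$ agents do; otherwise at least $\Lambda^2n/(2L)$ agents do. So this holds for all candidates except with negligible probability.

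Each divider is uniform among the agents yet to arrive, so she likes a given removed set with probability $O(\Lambda^2/L)$. Over all pairs of a divider and a removed set, this contributes $O(\Lambda^4/L)$ to the failure probability.

The offers depend only on the order. Given the order, if agent $i$ likes an offer $B$, Markov's inequality gives $v_i(B\cap Y)\le\gamma v_i(B)$ except with probability $\theta_J/\gamma$. In that case $v_i(B\setminus Y)\ge(1-\gamma)\alpha'\ge\frac23$. By a second use of Markov's inequality, at least half of the agents who like $B$ claim $B\setminus Y$, except with probability $2\theta_J/\gamma$. At most $4\Lambda$ offers are used, so (i) and (ii) fail for these reasons with probability $O(\Lambda\theta_J/\gamma)=O(\Lambda^4/L)$.

Finally, the sets given to dividers and the pending bundles are disjoint and avoid the cores of Phase~1. They save at least $d$ in total, since deleting $Y$ only lowers prices. This is (iii).
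\end{proof}

\subsection{The Consensus Branch: Handing Out the Tokens}\label{sec:tokens}

Condition on the history up to the end of Phase~2, and assume (S1)--(S3) and (i)--(iii). The remaining agents still arrive in uniformly random order.

Split the free priced items into tokens, with at most one item left over. A token is \emph{strong} if it avoids $Q$. The other tokens and the pending bundles are \emph{weak}. By (iii), there are at least as many strong and weak bundles in total as remaining agents.

There are at most $2n/L$ weak bundles. Each is claimed by at least $\Lambda^2n/(4L)$ agents, by (ii) and because (S1) gives every token at least $0.4n$ claimants. By (i), only $O(n/L)$ priced items of $M$ lie outside the strong tokens, so there are $n\pm O(n/L)$ strong tokens. By (S2), each is claimed by all but at most $2\Lambda n/L$ agents.

Call an agent \emph{regular} if she claims at least $n/20$ of these strong tokens, and \emph{irregular} otherwise. An irregular agent fails to claim at least $0.9n$ strong tokens. By double counting, there are at most $3\Lambda n/L\le J$ irregular agents. Her value for all priced items is at most
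\[
\tfrac23n+2\cdot\tfrac n{20}+O(n/L)\le0.8n,
\]
so by (S3) she claims every set $Z_j\cap M_0$. These sets are unallocated, and they are disjoint from all tokens and pending bundles. Thus each irregular agent can be served from her own bin.

\medskip\noindent\textit{Phase 3: Weak bundles.} Each of the next $\lfloor n/100\rfloor$ agents takes an available weak bundle if she claims one. Otherwise she takes an available strong token that she claims if she is regular, and an unused set $Z_j\cap M_0$ if not.

\medskip\noindent\textit{Phase 4: Strong tokens.} Arrange the remaining strong tokens in uniformly random order. A regular agent takes the first available token that she claims. An irregular agent takes an unused set $Z_j\cap M_0$, and the first available token is discarded.

\begin{lemma}\label{lem:tokens}
Phases 3 and 4 serve all remaining agents except with probability $O(\Lambda^3/L)$.
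\end{lemma}

\begin{proof}
Throughout Phase~3, a regular agent claims at least $n/20-n/100=n/25$ available strong tokens, so everyone is served. Each weak bundle has at least $\Lambda^2n/(5L)$ claimants who have not arrived by the start of the phase. Except with negligible probability, more than $2n/L$ of them arrive during the phase. While the bundle is available, each of these claimants takes some weak bundle. So no weak bundle survives. Each agent took at most one strong or weak bundle. Hence, if $n'\ge0.98n$ agents remain for Phase~4, so do at least $n'$ strong tokens.

Number the steps of Phase~4 from $1$ to $n'$, and let $\ell=11\Lambda$. Step $t$ is \emph{bad} if its agent fails to claim some token whose position is in $(t-\ell,t]$. We need three events.
\begin{enumerate}
\item[(E1)] Each regular agent claims a token among every $\Lambda$ consecutive positions.
\item[(E2)] Every $\ell$ consecutive steps include at most $11$ bad ones.
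\item[(E3)] None of the last $\ell$ steps is bad.
\end{enumerate}
Event (E1) fails with probability $O(n^2(25/26)^\Lambda)$, which is negligible. Given the order of the tokens, at most $2\ell\Lambda n/L$ agents would make a particular step bad. So any $s\le12$ given steps are all bad with probability $O(\Lambda^2/L)^s$. Hence (E2) fails with probability at most $n\ell^{11}O(\Lambda^2/L)^{12}=\tilde O(n^{-1/5})$, and (E3) fails with probability $O(\Lambda^3/L)$.

Assume (E1)--(E3). Time $t$ is \emph{clean} if the first $t$ steps succeed and use up exactly the tokens in positions $1,\dots,t$. Time $0$ is clean. We show that every clean time $t_0<n'$ is followed by another. If step $t_0+1$ is not bad, then $t_0+1$ is clean. Otherwise $t_0+\ell\le n'$ by (E3), and we follow the steps $t\in(t_0,t_0+\ell]$ until the next clean time.

Call the largest position used so far the \emph{frontier}; it starts at $t_0$. At a step $t>t_0+1$, time $t-1$ is not clean. So the first available token lies before the frontier, at a position in $(t_0,t]\subseteq(t-\ell,t]$. If the step is not bad, this token is used up and the frontier stays in place. A bad step succeeds and moves the frontier by at most $\Lambda$, by (E1), provided that $\Lambda$ further positions exist. By (E2) they do exist, and the frontier never exceeds $t_0+11\Lambda=t_0+\ell$. Each step uses up one token, so $t_0+\ell$ is clean if no earlier time is. It follows that time $n'$ is clean.
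\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The agents served by cores or whole bins account for a failure probability of $\tilde O(n^{-0.3})$. The rest of the slack branch contributes at most $24/L$ if $\delta<\delta_0$ (Lemma~\ref{lem:test}), and a negligible amount otherwise (Lemma~\ref{lem:slack}). The consensus branch contributes $O(\Lambda^4/L)$ by Lemmas~\ref{lem:phase2} and~\ref{lem:tokens}. The total is $O(n^{-1/10}\log^8n)$.
\end{proof}

\section{Stochastic Arrival of Agents with Known Types}\label{sec:known}

In this section we prove Theorem~\ref{thm:known}. Let $q(g)=\min_iw_i(g)$, the minimum being over the $k$ types, and let $d=n-q(M)\ge0$. Every type claims every token. So it suffices to serve agents until the debt is at most zero or no agent remains. For the analysis we extend the arrival sequence beyond $n$ by further independent draws. We may assume that $n\pi^2/k^2$ in (a), or $n\pi^3/k$ in (b), exceeds a large constant, since otherwise the bound is trivial.

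\subsection{Small Debt}
Let $d\le n/(100k)$. This case does not use $D$. By \eqref{eq:few}, fix for each type at most $2d$ bundles of its MMS partition, each of price at most $\frac12$, with total saving at least $d$. All these bundles together cost at most $kd\le n/100$. So we can serve the first $\lceil n/4\rceil$ agents with tokens that avoid them.

Let $i^*$ be the most frequent type among these agents. Set aside the fixed bundles of type $i^*$ for the next agents of that type, and serve everyone else with tokens made from the other items. The bundles set aside save at least $d$, so the tokens suffice if all of these bundles are taken.

By the Chernoff bound, $p_{i^*}\ge1/(2k)$ except with probability $ke^{-\Omega(n/k)}$. In that case, at least $n/(50k)\ge2d$ later agents have type $i^*$, except with probability $e^{-\Omega(n/k)}$. This is within both bounds of the theorem.

\subsection{Large Debt with Unknown Distribution}
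Let $d>n/(100k)$. For each item $g$, some type has $w_i(g)=q(g)$, and this type has probability at least $\pi$. Apply Lemma~\ref{lem:repay} with $R_0=M$ and $|\F|=O(k)$. The failure probability is $O(k\log(2/\pi))e^{-\Omega(n\pi^3/k)}$. Since $k\log(2/\pi)=O(k/\pi)=O(n)$, this proves (b).

\subsection{Large Debt with Known Distribution}
Again let $d>n/(100k)$, so that $\pi d/k$ exceeds a large constant. We use the saving plans of Lemma~\ref{lem:plan} to build bundles in advance. Let $K'$ be a constant that is at least twice the number of distinct recipes in any saving plan; it exists by (M3). Set
\[
\bar s=\sum_ip_is_i,\qquad H=\Bigl\lceil\frac{(1+\pi/50)d}{\bar s}\Bigr\rceil\le3d,\qquad\kappa=\frac\pi{1000}\sqrt{\frac dk},\qquad n_i=Hp_i+\kappa\sqrt{Hp_i}+K' .
\]
By the Cauchy--Schwarz inequality, $\sum_in_i-H\le\kappa\sqrt{kH}+kK'\le\pi d/250$.

For each menu $\Mn$ of type $i$, assign to each of its classes the fraction $\phi=n_ic_\Mn/\capa_i$ of every item in that class. By Lemma~\ref{lem:plan}, the total assigned fraction of an item $g$ is
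\[
\sum_in_ix_i(g)\le\Bigl(1+\frac\pi{50}\Bigr)\Bigl(1-\frac\pi{24}\Bigr)+\frac1d+\frac{\pi d}{250}\cdot\frac2d\le1 .
\]
Apply Lemma~\ref{lem:BD}, with the classes as recipients and their weights as valuations. Each class $C$ gets a private stock of its own items, of weight at least $\phi\,\omega(C)-1$.

For a recipe that occurs $\nu$ times in its menu, build $\max\{0,\lfloor\phi\nu\rfloor-1\}$ bundles. By (M2), the total demand on a class $C$ is either zero or at most $\phi\,\omega(C)-1$. Fill each demand $a_C\ge1$ from the stock until its weight exceeds $a_C-1$. This uses weight at most $a_C$, so the stock suffices. Each bundle is claimed by its type and has the price of its recipe. Type $i$ thus obtains between $n_i-K'$ and $n_i$ bundles, with total saving at least $n_is_i-O(1)$. Altogether the bundles save at least $H\bar s-O(k)\ge(1+\pi/50)d-O(k)$.

Give each of the first $H$ agents a bundle built for her type. Since $\kappa^2\le Hp_i$, the Chernoff bound shows that some type runs out with probability at most $ke^{-\kappa^2/3}=ke^{-\Omega(n\pi^2/k^2)}$. Otherwise at most $\pi d/250$ bundles are unused, and each saves at most $1$. The allocated bundles therefore save at least $d$. We dissolve the unused bundles and finish with tokens. This proves (a) and completes the proof of Theorem~\ref{thm:known}. \qed

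\section{Non-existence of Better Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We extend Example~\ref{ex:six} to all $n\ge2$. Consider the following triples in $\{1,\dots,6\}$:
\[
\mathcal A=\{123,\,145,\,246,\,356\},\qquad\mathcal B=\{126,\,134,\,156,\,235,\,245,\,346\}.
\]
No two of these ten triples are complementary, so any two intersect. Each element lies in two triples of $\mathcal A$ and three of $\mathcal B$. Write $n=2a+3b$ with integers $a,b\ge0$. Take $a$ items labeled by each triple of $\mathcal A$ and $b$ items labeled by each triple of $\mathcal B$, for a total of $2n$ items. An item is \emph{low} for type $i\in\{1,\dots,6\}$ if its label contains $i$, and \emph{high} otherwise. Each type has $n$ low and $n$ high items, and any two items are both low for some type.

(a) Let low items be worth $\frac13$ and high items $\frac23$, and make the six types equally likely. Every MMS is $1$. If the first $n-1$ agents each receive more than $\frac23$, then at most two items remain. Some type values the remaining items at $\frac23$ or less in total. The last agent's type is independent of the past, so she has this type with probability $\frac16$.

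(b) Let low items be worth $0$ and high items $1$, and give each of the six types probability $\frac1{6n}$. A seventh type, of probability $1-\frac1n$, values every item at $\frac12$. Every MMS is again $1$. With probability $(1-\frac1n)^{n-1}\ge1/e$, the first $n-1$ agents all have the seventh type. If they each receive more than $\frac12$, at most two items remain, and these are worthless to one of the six types. The last agent has this type with probability $\frac1{6n}$.
\end{proof}

\section{Discussion}
Under stochastic arrivals, the largest fraction of the MMS that all agents can receive with probability tending to one is $\frac23$. The threshold is the same for six known, equally likely types as for arbitrary unknown agents in random order.

Two questions remain open. First, without assumptions on the distribution, the best failure probability at ratio $\frac23$ lies between $\Omega(1/n)$ and $\tilde O(n^{-1/10})$, and we do not know the right exponent. Second, our impossibility result uses six types. What is the threshold for two to five types?

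\end{document}
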